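\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\hhh}{\mathcal H}
\newcommand{\bb}{\mathbf b}
\newcommand{\TT}{\mathscr T}
\newcommand{\CC}{\mathscr C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Renormalization of $BV$ contact vector fields]{Renormalization of contact vector fields with horizontal $BV$ regularity on sub-Riemannian manifolds}
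\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the renormalization property for contact vector fields with horizontal $BV$ regularity and locally integrable divergence on every smooth sub-Riemannian manifold, equiregular or not. Earlier sub-Riemannian results required a Carnot group and horizontal Sobolev regularity. In the Heisenberg groups, and in all Carnot groups without a Euclidean factor, the assumption on the divergence turns out to be automatic. This gives uniqueness for nearly incompressible contact fields as well. Finally, we show that the contact condition cannot be dropped: in $\hh^n$, uniqueness fails for a horizontal divergence-free field with horizontal H\"older regularity of every order less than two.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the transport and continuity equations
\begin{equation}\label{eq:intro}
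\partial_\tau u+\langle\bb,\nabla u\rangle+cu=0,\qquad \partial_\tau u+\divv(\bb u)=0,
\end{equation}
when the velocity field $\bb$ is weakly differentiable only along a bracket-generating family $X_1,\dots,X_m$ of smooth vector fields. In Euclidean space, DiPerna and Lions \cite{DL} showed that bounded solutions are \emph{renormalized}, that is, they obey the chain rule, if $\bb$ is a Sobolev field. Uniqueness follows under bounds on the growth and on the divergence. Ambrosio \cite{A} extended this to $BV$ fields with locally integrable divergence. Bianchini and Bonicatto \cite{BB} obtained uniqueness for nearly incompressible $BV$ fields.

\medskip
The first sub-Riemannian result is due to Ambrosio, Somma, Verzellesi and Vittone \cite{ASVV}. They proved the renormalization property in the Heisenberg groups $\hh^n$ for \emph{contact} vector fields whose generating function belongs to the horizontal Sobolev space $W^{2,s}_\hhh$. They also explained why neither the Euclidean theory nor the metric theory of \cite{AT} applies. Somma, Verzellesi and Vittone \cite{SVV} then treated contact fields with horizontal Sobolev regularity in all Carnot groups. Here we need neither Sobolev regularity nor a group structure. Our hypothesis is that, for a.e.\ time,
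\begin{equation}\label{eq:introcontact}
[X_i,\bb]=\sum_{j=1}^m\mu_{ij}X_j\qquad\text{for some Radon measures $\mu_{ij}$.}
\end{equation}
For the coordinate fields of $\rr^N$ this says that $\bb\in BV_\loc$. We prove the following.
\begin{itemize}
\item[(i)] For \emph{every} smooth bracket-generating family, a field satisfying \eqref{eq:introcontact} and $\divv\bb\in L^1_\loc$ has the renormalization property (Theorem \ref{thm:main}). The rank and the growth vector may vary from point to point. This covers the velocity fields of \cite{A}, \cite{ASVV} and \cite{SVV}.
\item[(ii)] In a Carnot group without a Euclidean factor, \eqref{eq:introcontact} already implies $\divv\bb\in L^1_\loc$ (Theorem \ref{thm:div}). Thus in $\hh^n$ it is enough that the second horizontal derivatives of the generating function be measures, and the analogue of the uniqueness theorem of \cite{BB} holds (Corollary \ref{cor:heis}).
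\item[(iii)] Without the contact condition, no horizontal regularity of order less than two gives uniqueness in $\hh^n$, even for horizontal divergence-free fields (Theorem \ref{thm:counter}). At order two the Euclidean theory applies, so this threshold is sharp.
\end{itemize}
We do not treat fields whose divergence has a singular part, which can occur outside the groups in (ii).

\medskip
As in \cite{A}, we estimate the commutator twice. The first estimate shows that the defect in the chain rule is absolutely continuous with respect to the singular part of $\mu$. The second makes its density small by a choice of the mollifier. There is, however, a new obstacle. In $\rr^N$, once the direction of $\mu$ is frozen, the difference quotients of $\bb$ are scalar multiples of one linear field, and the mollifier has to be almost invariant under one flow. This fails already in $\hh^1$, where the horizontal and the vertical components of a difference quotient are differently weighted averages of $\mu$. We need a single mollifier that is almost invariant under a whole family of fields, possibly of infinite dimension.

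\medskip
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:quot} we show that the flow of $\bb$ cannot change the pointwise homogeneous dimension. This allows us to work on one level set of that dimension at a time, where we define intrinsic difference quotients and bound them by $\mu$.

\medskip
Section \ref{sec:kernel} constructs the mollifier. On the tangent group, the contact fields with a frozen direction either form a finite-dimensional space or are shears along an abelian normal subgroup, up to right-invariant fields. The algebra behind this alternative is a form of the finite type criterion of Tanaka \cite{T}; see also \cite{DoR,OW}. In the first case we use Alberti's averaging of a kernel along a flow (see \cite{AC}). In the second we stretch the kernel along the subgroup, in the spirit of \cite{Bo,A}. Section \ref{sec:ren} proves (i), without any rank-one theorem.

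\medskip
Section \ref{sec:cons} deduces uniqueness and proves (ii). The latter refines, for contact fields, the rank-one theorem in Carnot groups of De Philippis, Gervani, Massaccesi and Vittone \cite{DGMV} (see \cite{Al,DMV} for earlier cases). Its proof uses the singular integral method of \cite{DR}, which was brought to Carnot groups in \cite{DMMPR,DGMV}. Section \ref{sec:counter} proves (iii) by a cascade in the style of Depauw \cite{De}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Main notation}
Throughout, $\Om\subseteq\rr^N$ is open, $I$ is an open interval and $s'$ is the conjugate exponent of $s$. Vector fields act as derivations, so that $\bb\varphi=\langle\bb,\nabla\varphi\rangle$. Brackets and divergences are taken in the space variable, in the sense of distributions. For a Radon measure $\mu$ we write $\mu^s$ for the singular part and $\mu^a$ for the density of the absolutely continuous part. A \emph{mollifier} is any nonnegative $\rho\in C_c^\infty(\rr^N)$ with integral $1$.

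If $\Gamma$ is a diffeomorphism, $\Gamma^*V=(d\Gamma)^{-1}V\circ\Gamma$ is the pull-back of a vector field. Measures are pulled back as generalized functions, so that $\Gamma^*(f\LL^N)=(f\circ\Gamma)\LL^N$. If $\Gamma\to\mathrm{id}$ in $C^1_\loc$, then
\begin{equation}\label{eq:cont}
\Gamma^*\kappa\rightharpoonup\kappa\ \text{ for Radon measures $\kappa$},\qquad f\circ\Gamma\to f\ \text{ in $L^s_\loc$ for $f\in L^s_\loc$, $s<\infty$},
\end{equation}
with locally uniform bounds. If $\Gamma_t$ is the flow of a smooth field $Y$, then $\frac d{dt}\Gamma_t^*V=\Gamma_t^*[Y,V]$ for every distributional field $V$.

\subsection{Contact vector fields}
Let $X_1,\dots,X_m$ be smooth vector fields on $\Om$. For a word $J=(j_1,\dots,j_k)$ set $|J|=k$ and $X_J=[X_{j_1},[\dots,[X_{j_{k-1}},X_{j_k}]\dots]]$. We assume only that the $X_J$ span $\rr^N$ at every point.

\begin{definition}\label{def:contact}
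A field $\bb\in L^1_\loc(I\times\Om;\rr^N)$ is a \emph{$BV$ contact field} if there is an $\rr^{m\times m}$-valued Radon measure $\mu=d\tau\otimes\mu_\tau$ on $I\times\Om$ such that, for a.e.\ $\tau$,
\begin{equation}\label{eq:contact}
[X_i,\bb(\tau,\cdot)]=\sum_{j=1}^m(\mu_\tau)_{ij}X_j\qquad\text{for $i=1,\dots,m$.}
\end{equation}
\end{definition}

We often omit $\tau$. The identity $[[X_i,X_J],\bb]=[X_i,[X_J,\bb]]-[X_J,[X_i,\bb]]$ and induction give
\begin{equation}\label{eq:higher}
[X_J,\bb]=\sum_{|K|=|J|}\mu_{JK}X_K+\sum_{|K|<|J|}S_{JK}X_K,
\end{equation}
where the $\mu_{JK}$ are linear combinations of the $\mu_{ij}$ with constant coefficients and the $S_{JK}$ are distributions. If $\divv\bb\in L^1_\loc$, we set
\[
\TT u=\partial_\tau u+\divv(\bb u)-u\divv\bb,\qquad G=|\bb|+|\mu^a|+|\divv\bb|.
\]
Neither Definition \ref{def:contact} nor $\TT$ depends on the coordinates or on the choice of a smooth positive volume. Our local results therefore hold on every smooth sub-Riemannian manifold.

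\subsection{Carnot groups}
A Carnot group $\GG$ with Lie algebra $\g=\g_1\oplus\dots\oplus\g_r$ is identified with $\rr^N$ by exponential coordinates. These are taken with respect to a basis of homogeneous elements of degrees $d_1\le\dots\le d_N$. Elements of $\g$ are left-invariant fields, and $y^R$ is the right-invariant field associated with $y\in\g$. We write $\delta_\lambda$ for the dilations, $Q=\sum d_k$, $B(p,R)$ for Carnot--Carath\'eodory balls, $B_R=B(0,R)$ and $B=B_1$. For a vector field $V$ and a measure $\nu$ we set
\[
\|V\|_\lambda=\int_B|\delta_\lambda^*V|\,dw,\qquad \mathcal N_\lambda(V,\nu)=\|V\|_\lambda+\lambda^{-Q}|\nu|(B_\lambda).
\]

Fix a word $(i_1,\dots,i_{\bar k})$. Given smooth fields $Y=(Y_1,\dots,Y_m)$ and $h\in\rr^{\bar k}$, let $E^Y_{h,t}$, $0\le t\le\bar k$, be the flow of the field that equals $h_lY_{i_l}$ for $t\in(l-1,l)$. Put $E^Y_h=E^Y_{h,\bar k}$. If $\hat X_1,\dots,\hat X_m$ span $\g_1$, then $E^{\hat X}_{\lambda h}(w)=w\cdot\delta_\lambda E^{\hat X}_h(0)$. Moreover, we can choose the word and a closed $N$-dimensional ball $H$ in an affine subspace of $\rr^{\bar k}$ so that
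\begin{equation}\label{eq:H}
h\mapsto E^{\hat X}_h(0)\quad\text{is a smooth embedding of $H$ whose image contains $\overline B$ in its interior.}
\end{equation}
Indeed, the proof of the Chow--Rashevskii theorem \cite[Section 3.2]{ABB} gives a word of length $N$ for which this map is a local diffeomorphism at some point. Append the reversed path with frozen times, so that the image of that point is $0$, and then dilate.

The Heisenberg group $\hh^n$ will be written in polarized coordinates $(x,y,t)$, with horizontal fields $X_j=\partial_{x_j}$, $Y_j=\partial_{y_j}+x_j\partial_t$ and $T=[X_j,Y_j]=\partial_t$. The field generated by a function $\psi$ is
\begin{equation}\label{eq:psi}
\bb=\psi T+\sum_{j=1}^n(Y_j\psi\,X_j-X_j\psi\,Y_j),\qquad\text{and}\qquad \divv\bb=(n+1)T\psi.
\end{equation}
Up to the normalization of $T$, this is the formula of \cite{ASVV}. It satisfies \eqref{eq:contact}, the entries of $\mu$ being, up to sign, the second horizontal derivatives of $\psi$.

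\section{Difference quotients}\label{sec:quot}

In this section $\bb$ is a $BV$ contact field with $\divv\bb\in L^1_\loc$.

\subsection{Level sets of the homogeneous dimension}
The \emph{weight} of the function $\det(X_{J_1},\dots,X_{J_N})$ is $\sum_k|J_k|$. Let $\Lambda_Q$ be the sum of the squares of all determinants of weight $Q$. Let $\Sigma_Q$ be the closed set where all determinants of weight less than $Q$ vanish. Thus $\Sigma_N=\Om$, $\Sigma_{Q+1}=\Sigma_Q\cap\{\Lambda_Q=0\}$, and every compact set misses $\Sigma_Q$ for large $Q$.

Let $F_Q\subseteq\Sigma_Q$ be the closed set where all determinants of weight less than $Q$ vanish to infinite order. A smooth function vanishes to infinite order at every density point of its zero set, so $|\Sigma_Q\setminus F_Q|=0$.

\begin{lemma}\label{lem:strata}
Let $v$ vanish outside $I\times\Sigma_Q$, and let $v,\,vG,\,g\in L^1_\loc(I\times\Om)$. If $\TT v=g$ in $I\times\{\Lambda_Q>0\}$, then
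\[
\TT\big(v\one_{\{\Lambda_Q>0\}}\big)=g\one_{\{\Lambda_Q>0\}}\qquad\text{in $I\times\Om$.}
\]
In particular, $\TT\one_{\Sigma_Q}=0$ for every $Q$.
\end{lemma}

\begin{proof}
Fix $\tau$ outside a null set, and let $D=\det(X_{J_1},\dots,X_{J_N})$ have weight $Q$. By \eqref{eq:higher},
\[
\bb D=D\divv\bb-\sum_k\det(X_{J_1},\dots,[X_{J_k},\bb],\dots,X_{J_N})=D\divv\bb+\sum\mu'D'+\sum S''D''.
\]
In these finite sums, $D'$ has weight $Q$, $D''$ has smaller weight, $\mu'$ is a constant combination of the $\mu_{ij}$, and $S''$ is a distribution. Test this identity with a standard Euclidean approximate identity $\phi_r$ centered at $p\in F_Q$. Since $D''\phi_r\to0$ in $C_c^\infty$, the last sum disappears as $r\to0$. The other terms converge for a.e.\ $p$ by Lebesgue's theorem. Multiplying by $D$ and summing, we obtain
\[
|\bb\Lambda_Q|\le CG\Lambda_Q\qquad\text{a.e.\ in $I\times\Sigma_Q$.}
\]
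Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_k=\chi(k\Lambda_Q)$. Then $\TT(v\chi_k)=g\chi_k+v\,\bb\chi_k$ in $I\times\Om$. Moreover, $|v\,\bb\chi_k|\le C|v|G\one_{\{0<\Lambda_Q\le2/k\}}\to0$ in $L^1_\loc$. This proves the first claim. The second follows by induction on $Q$, taking $v=\one_{\Sigma_Q}$.
\end{proof}

\subsection{The tangent group}
For the rest of the section fix $Q$, write $F=F_Q$, and fix $p_0\in F$ with $\Lambda_Q(p_0)>0$. Choose brackets $Z_k=X_{J_k}$, of lengths $d_1\le\dots\le d_N$ with sum $Q$, that form a frame near $p_0$. Write
\[
X_i=\sum_ka_i^kZ_k,\qquad [Z_i,Z_j]=\sum_ka_{ij}^kZ_k.
\]
By Cramer's rule and the definition of $F$,
\begin{equation}\label{eq:flat}
\text{$a_i^k$ for $d_k>1$, and $a_{ij}^k$ for $d_k>d_i+d_j$, vanish to infinite order on $F$.}
\end{equation}
Let $\delta_\eps w=(\eps^{d_k}w_k)_k$, and define
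\[
\Phi^\eps_p(w)=\Phi^\eps(p,w)=\exp\Big(\sum_k\eps^{d_k}w_kZ_k\Big)(p),\qquad X_i^{p,\eps}=\eps(\Phi_p^\eps)^*X_i,\qquad Z_k^{p,\eps}=\eps^{d_k}(\Phi_p^\eps)^*Z_k.
\]
For $p$ in a fixed neighborhood of $p_0$ and small $\eps$, the map $\Phi_p^\eps$ is a diffeomorphism on any given bounded set. The next lemma adapts the usual nilpotent approximation (cf.\ \cite{RS}) to the closed set $F$.

\begin{lemma}\label{lem:tangent}
There are a Carnot group $\GG=\rr^N$, with dilations $\delta_\lambda$, and fields $\hat X_1,\dots,\hat X_m$ spanning $\g_1$, with the following property. As $(p,\eps)\to(p_0,0)$ with $p\in F$, the fields $X_i^{p,\eps}$ converge to $\hat X_i$ in $C^\infty_\loc$, and $\partial_pX_i^{p,\eps}$ stays bounded in $C^\infty_\loc$.
\end{lemma}

\begin{proof}
We have $[Z_i^{p,\eps},Z_j^{p,\eps}]=\sum_k\gamma_{ij}^kZ_k^{p,\eps}$, where $\gamma_{ij}^k=\eps^{d_i+d_j-d_k}a_{ij}^k\circ\Phi_p^\eps$. Since $\Phi_p^\eps(w)=p+O(\eps)$, \eqref{eq:flat} shows that, in $C^\infty_\loc$, $\partial_p\gamma_{ij}^k$ is bounded and $\gamma_{ij}^k$ converges to a constant $\hat\gamma_{ij}^k$. This constant is $a_{ij}^k(p_0)$ if $d_k=d_i+d_j$, and $0$ otherwise.

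Write $\partial_{w_j}=\sum_kM_{kj}Z_k^{p,\eps}$. By the definition of $\Phi^\eps$, the radial field $\sum w_i\partial_{w_i}$ equals $\sum w_iZ_i^{p,\eps}$. Its bracket with $\partial_{w_j}$ is $-\partial_{w_j}$. In terms of $\tilde M(t)=tM(tw)$, this reads
\[
\tilde M_{kj}'(t)=\delta_{kj}-\sum_{i,l}w_i\gamma_{il}^k(tw)\tilde M_{lj}(t),\qquad\tilde M(0)=0.
\]
Hence $\partial_pM$ is bounded and $M\to\int_0^1e^{-t\ad w}\,dt$ in $C^\infty_\loc$, where $\ad$ is formed with the constants $\hat\gamma_{ij}^k$. The limit is unipotent. So $\partial_pZ_k^{p,\eps}$ is bounded, and the $Z_k^{p,\eps}$ converge to a frame $\hat Z_k$ with structure constants $\hat\gamma_{ij}^k$. These constants therefore define a graded Lie algebra $\g$. By the formula for the differential of the exponential map, the $\hat Z_k$ are its left-invariant fields in exponential coordinates.

Finally, $X_i^{p,\eps}=\sum_k\eps^{1-d_k}(a_i^k\circ\Phi_p^\eps)Z_k^{p,\eps}$. By \eqref{eq:flat}, this has bounded $p$-derivative and converges to $\hat X_i=\sum_{d_k=1}a_i^k(p_0)\hat Z_k$. Since $\hat Z_k=\hat X_{J_k}$, the $\hat X_i$ span $\g_1$ and generate $\g$.
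\end{proof}

\subsection{Estimates for difference quotients}
Fix a Borel representative of $\bb$. The \emph{difference quotient} of $\bb$ at $p$ is the following vector field in the variable $w$:
\[
V^{p,\eps}=(\Phi_p^\eps)^*\bb-S^{p,\eps},\qquad S^{p,\eps}=(\partial_w\Phi^\eps)^{-1}\partial_p\Phi^\eps\,\bb(p).
\]
In the Euclidean case it is $(\bb(p+\eps w)-\bb(p))/\eps$. We also set $\nu^{p,\eps}=(\Phi_p^\eps)^*\mu_\tau$. Since $\Phi_p^{\lambda\eps}=\Phi_p^\eps\circ\delta_\lambda$,
\begin{equation}\label{eq:scaling}
\mathcal N_\lambda(V^{p,\eps},\nu^{p,\eps})=\mathcal N_1(V^{p,\lambda\eps},\nu^{p,\lambda\eps}).
\end{equation}
Let $\partial_{\bb(p)}$ denote the derivative with respect to the parameter $p$ in the direction $\bb(p)$. On any smooth tensor pulled back by $\Phi_p^\eps$, it acts as the Lie derivative along $S^{p,\eps}$. Applying this to $X_i$ gives
\begin{equation}\label{eq:Veq}
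[X_i^{p,\eps},V^{p,\eps}]=\sum_j\nu_{ij}^{p,\eps}X_j^{p,\eps}+\partial_{\bb(p)}X_i^{p,\eps}.
\end{equation}
Applying it to the volume form gives $\divv(\mathcal JV^{p,\eps})=\mathcal J(\divv\bb)\circ\Phi_p^\eps-\partial_{\bb(p)}\mathcal J$, where $\mathcal J(p,w)=|\det\partial_w\Phi^1|(p,\delta_\eps w)$. Hence, on bounded sets of $w$,
\begin{equation}\label{eq:Vdiv}
|\divv V^{p,\eps}|\le|\divv\bb|\circ\Phi_p^\eps+C|\bb(p)|+C\eps|V^{p,\eps}|.
\end{equation}

\begin{proposition}\label{prop:quot}
Let $H$ be as in \eqref{eq:H}. There are a neighborhood $U$ of $p_0$ and a constant $C$ such that, for small $\eps$, a.e.\ $\tau$ and every Borel function $\omega\ge0$,
\begin{multline}\label{eq:quot}
\int_{F\cap U}\int_B\omega(p,\Phi_p^\eps(w))\,|V^{p,\eps}(w)|\,dw\,dp\\
\le C\int_H\int_0^{\bar k}\int_U\omega(p,E^X_{\eps h}(p))\,d\Big(|\bb|\LL^N+(E^X_{\eps h,t})^*|\mu_\tau|\Big)(p)\,dt\,dh.
\end{multline}
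\end{proposition}

\begin{proof}
Fix $h\in H$. Put $\Gamma_t=E^X_{\eps h,t}$, $\Gamma=\Gamma_{\bar k}$ and $E_t^p=E_{h,t}^{X^{p,\eps}}$, so that $\Gamma_t\circ\Phi_p^\eps=\Phi_p^\eps\circ E_t^p$. The point $w_h(p)=E_{\bar k}^p(0)$ satisfies $\Gamma(p)=\Phi^\eps(p,w_h(p))$. Differentiating this identity in the direction $\bb(p)$, we find
\[
V^{p,\eps}(w_h(p))=\partial_{\bb(p)}w_h+\Xi(p)\,(\Gamma^*\bb-\bb)(p),\qquad\Xi(p)=\big(\partial_w\Phi^\eps(p,w_h(p))\big)^{-1}d\Gamma(p).
\]
By \eqref{eq:contact}, we have the identity of vector measures
\[
\Gamma^*\bb-\bb=\sum_{l=1}^{\bar k}\sum_{j=1}^mh_l\int_{l-1}^l(\Gamma_t^*\mu_{i_lj})\,\eps\Gamma_t^*X_j\,dt.
\]
Moreover, $\Xi(p)\,\eps\Gamma_t^*X_j(p)=dE_{\bar k}^p(0)\,\big((E_t^p)^*X_j^{p,\eps}\big)(0)$. By Lemma \ref{lem:tangent}, this vector and $\partial_pw_h$ are bounded for $p\in F\cap U$, uniformly in $h$, $t$ and $\eps$, if $U$ and $\eps$ are small. Thus, as measures on $F\cap U$,
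\[
|V^{p,\eps}(w_h(p))|\,\LL^N\le C|\bb|\LL^N+C\int_0^{\bar k}\Gamma_t^*|\mu_\tau|\,dt.
\]
Multiply by $\omega(p,\Gamma(p))$ and integrate in $p$ and $h$. For $p\in F\cap U$, the map $h\mapsto w_h(p)$ is $C^1$-close to the embedding \eqref{eq:H}. So it covers $B$ and has bounded Jacobian, and the area formula gives \eqref{eq:quot}.
\end{proof}

Let $0\le\varphi\in C_c(I\times U)$, and let $\kappa=d\tau\otimes\kappa_\tau$ be a nonnegative Radon measure. The pull-back of $\kappa_\tau$ by the submersion $\Phi^\eps$ can be sliced either in $p$ or in $w$. So \eqref{eq:cont} yields
\begin{equation}\label{eq:average}
\iint\varphi\,\big((\Phi_p^\eps)^*\kappa_\tau\big)(B_R)\,dp\,d\tau=\int_{B_R}\iint\varphi\,d\big(\Phi^\eps(\cdot,w)^*\kappa_\tau\big)\,d\tau\,dw\xrightarrow[\eps\searrow0]{}|B_R|\int\varphi\,d\kappa.
\end{equation}
Combining \eqref{eq:scaling}, \eqref{eq:quot} and \eqref{eq:average}, we find a constant $C_0$, \emph{independent of $\lambda>0$}, such that
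\begin{equation}\label{eq:allscales}
\limsup_{\eps\searrow0}\int_{I\times F}\varphi\,\mathcal N_\lambda(V^{p,\eps},\nu^{p,\eps})\,dp\,d\tau\le C_0\int\varphi\,d\big(|\mu|+|\bb|\LL^{1+N}\big).
\end{equation}

\section{Choice of the mollifier}\label{sec:kernel}

\subsection{Contact fields with a frozen direction}
Let $\GG$ be a Carnot group with homogeneous basis $Z_1,\dots,Z_N$, and let $A:\g_1\to\g_1$ be linear. We study vector fields $V$ such that, for some distribution $f$,
\begin{equation}\label{eq:frozen}
[X,V]=f\,AX\qquad\text{for every $X\in\g_1$.}
\end{equation}
If $V=\sum v_kZ_k$ is regarded as a $\g$-valued function $v$, the left-hand side is $Xv+(\ad X)v$.

\begin{definition}\label{def:deg}
We call $A$ \emph{degenerate} if there are a nonzero $\xi\in\g^*$ vanishing on $[\g,\g]$ and nonzero elements $e_k\in\g_k$, $1\le k\le\ell$, such that, with $e_{\ell+1}=0$,
\[
AX=\xi(X)e_1,\qquad[X,e_k]=\xi(X)e_{k+1}\qquad\text{for all $X\in\g_1$ and $1\le k\le\ell$.}
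\]
\end{definition}

In this case $\mathfrak a=\operatorname{span}(e_1,\dots,e_\ell)$ is an ideal. The operators $\ad X$, $X\in\g_1$, commute on $\mathfrak a$, so $[Y,e_k]=\xi(Y)e_{k+1}$ for all $Y\in\g$. If $\xi(e_1)\ne0$, then $[e_1,e_1]=0$ forces $\ell=1$, and $e_1$ is central. In all cases $\mathfrak a$ is abelian.

\begin{lemma}\label{lem:algebra}
Let $A$ be nonzero and not degenerate. Then every homogeneous left-invariant differential operator $P$ of sufficiently large degree has the following properties.
\begin{itemize}
\item[(i)] $Pv=0$ for every distributional solution of \eqref{eq:frozen}.
\item[(ii)] There are left-invariant operators $P_{ij}$, homogeneous of the same degree as $P$, such that $Pf=\sum P_{ij}\theta_{ij}$ whenever $[Z_i,V]=fAZ_i+\sum_j\theta_{ij}Z_j$ for all $i$. Here $i$ and $j$ range over the indices of degree one.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the complex enveloping algebra of $\g$. Consider the free graded left $\mathcal U$-module on the symbols $v_1,\dots,v_N,f$, of degrees $-d_1,\dots,-d_N,0$. Let $\mathcal M$ be its quotient by the submodule generated by the components of $Z_iv+(\ad Z_i)v-fAZ_i$, for $d_i=1$. The $k$-th component is homogeneous of degree $1-d_k$, so $\mathcal M$ is graded.

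If $\dim\mathcal M<\infty$, every homogeneous element of large degree is a homogeneous $\mathcal U$-combination of these relations. Applying this to $Pv_k$ and $Pf$, and taking real parts, gives (i) and (ii). So we assume $\dim\mathcal M=\infty$ and show that $A$ is degenerate.

The span of $Z_{j+1},\dots,Z_N$ is an ideal, so $\mathcal M_j=\mathcal M/\sum_{k>j}Z_k\mathcal M$ is a graded $\mathcal U$-module. We have $\dim\mathcal M_0<\infty$ and $\mathcal M_N=\mathcal M$. Take the least $j$ with $\dim\mathcal M_j=\infty$. On $\mathcal M_j$ the element $Z=Z_j$ commutes with $\g$, and $\mathcal M_j/Z\mathcal M_j=\mathcal M_{j-1}$ is finite-dimensional. By induction on the degree, homogeneous lifts of a basis of $\mathcal M_{j-1}$ generate $\mathcal M_j$ over $\mathbb C[Z]$. Being infinite-dimensional, this finitely generated $\mathbb C[Z]$-module has positive rank. Hence $\mathcal M_j/(Z-1)\mathcal M_j$ is a nonzero finite-dimensional $\g$-module. By Lie's theorem it has a one-dimensional quotient. On this quotient $\g$ acts by a complex linear form $\xi$, which vanishes on $[\g,\g]$ and satisfies $\xi(Z)=1$.

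The images of the generators give $(v^0,f^0)\ne0$ in $(\g\otimes\mathbb C)\times\mathbb C$. The components $v^0_{(k)}$ of $v^0$ in the layers satisfy
\[
\xi(X)v^0_{(1)}=f^0AX,\qquad\xi(X)v^0_{(k+1)}=-[X,v^0_{(k)}]\qquad\text{for all $X\in\g_1$.}
\]
If $v^0_{(1)}=0$, these equations give $v^0=0$ and $f^0=0$. So $v^0_{(1)}\neq0$, and then $f^0\ne0$. The elements $e_k=(-1)^{k-1}v^0_{(k)}/f^0$ satisfy the relations of Definition \ref{def:deg} over $\mathbb C$. Since $A$ is real, there is $z\in\mathbb C\setminus\{0\}$ such that $z\xi$ and $z^{-1}e_1$ are real. Then $z\xi$ and the $z^{-k}e_k$ satisfy the same relations, and they are all real by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:model}
For every $A$ and every $\eta>0$ there are a mollifier $\rho$ and $L\ge2$ such that
\[
\int_\GG|V\rho|\,dw\le\eta\big(\|V\|_{1/L}+\|V\|_1+\|V\|_L\big)
\]
for every divergence-free solution $V\in L^1_\loc(\GG;\rr^N)$ of \eqref{eq:frozen}.
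\end{proposition}

\begin{proof}
Solutions for $A=0$ are solutions for every $A$, so we may assume $A\ne0$. The space $\mathcal S$ of divergence-free solutions is invariant under $\delta_\lambda^*$.

\smallskip\noindent
{\bf Case 1. $A$ is not degenerate.} By Lemma \ref{lem:algebra}(i), $\mathcal S$ consists of polynomial fields of bounded degree. Each $V\in\mathcal S$ is a finite sum of fields $V_j\in\mathcal S$, $j\in\mathbb Z$, with $\delta_\lambda^*V_j=\lambda^jV_j$. Equivalence of norms on $\mathcal S$, applied to $\delta_\lambda^*V$, gives $\sum_j\lambda^j\|V_j\|_1\le C\|V\|_\lambda$.

For a solution of degree $0$, the function $f$ is constant. If this constant is $0$, the field commutes with $\g$ and is therefore right-invariant. It then vanishes, because right-invariant fields have only negative degrees. So all elements of $\mathcal S$ of degree $0$ are multiples of a single field $D\in\mathcal S$, possibly zero. The flow $e^{tD}$ preserves volume. It is complete, since it is found by solving a linear system in one layer after another. Take any mollifier $\rho_0$ and set
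\[
\rho=\frac1R\int_0^R\rho_0\circ e^{tD}\,dt,\qquad\text{so that}\qquad\int|D\rho|\,dw\le\frac2R.
\]
Then
\[
\int|V\rho|\,dw\le\frac CR\|V_0\|_1+C_\rho\sum_{j\ne0}\|V_j\|_1\le\frac CR\|V\|_1+\frac{C_\rho}L\big(\|V\|_{1/L}+\|V\|_L\big).
\]
Choose first $R$ and then $L$ large.

\smallskip\noindent
{\bf Case 2. $A$ is degenerate.} Fix a graded complement $\mathfrak c$ of $\mathfrak a$ in $\g$. For $X\in\g_1$ we have $X(\Ad_wv)=f\Ad_wAX\in\mathfrak a$. Hence the $\mathfrak c$-component of $\Ad_wv(w)$ is a constant $y_0$, and
\[
V=y_0^R+V',\qquad V'=\sum_{k=1}^\ell g_ke_k\in\mathcal S.
\]
Clearly $|y_0|\le C\|V\|_1$. The same bound for $\delta_{1/L}^*V$ gives $|y_0|\le|\delta_Ly_0|/L\le CL^{-1}\|V\|_{1/L}$.

We claim that $\mathfrak a$ annihilates every $g_k$. If $\xi(e_1)\ne0$, then $\ell=1$ and the claim is the equation $\divv V'=0$. Suppose that $\xi(e_1)=0$. For $V'$, the system \eqref{eq:frozen} reads
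\[
Xg_1=\xi(X)f,\qquad Xg_{k+1}=-\xi(X)g_k\qquad\text{for all $X\in\g_1$.}
\]
Taking $X=e_1$ gives $e_1g_k=0$ for all $k$. Taking $X_0\in\g_1$ with $\xi(X_0)=1$ gives $g_{\ell-i}=(-X_0)^ig_\ell$ for $0\le i<\ell$. For $j<\ell$, the operator $e_{j+1}=(\ad X_0)^je_1$ is a linear combination of the operators $X_0^{j-i}e_1X_0^i$ with $i\le j$. All of these annihilate $g_\ell$. So $\mathfrak a$ annihilates $g_\ell$. Being an ideal, it also annihilates each $X_0^ig_\ell$, and the claim follows.

Write $w=\exp(y)\exp(\sum z_ke_k)$ with $y\in\mathfrak c$ and $z\in\rr^\ell$. By the Baker--Campbell--Hausdorff formula, these are global coordinates with constant Jacobian. In them $e_k=\partial_{z_k}$ and $V'=\sum g_k(y)\partial_{z_k}$. Take $\rho=\rho_1(y)R^{-\ell}\rho_2(z/R)$, where $\rho_1(y)\rho_2(z)$ is a mollifier supported in $B$. As the $g_k$ do not depend on $z$, we have $\int|V'\rho|\le CR^{-1}\|V'\|_1\le CR^{-1}\|V\|_1$. Also, $\int|y_0^R\rho|\le C_\rho L^{-1}\|V\|_{1/L}$. Again choose first $R$ and then $L$.
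\end{proof}

\subsection{Stability}
We now allow perturbations both of the horizontal fields and of the direction.

\begin{proposition}\label{prop:stable}
Let $\hat X_1,\dots,\hat X_m$ span $\g_1$, let $\mathsf A\in\rr^{m\times m}$ and let $\eta>0$. There are an integer $n$, numbers $0<\lambda_1<\dots<\lambda_n=R$ and a mollifier $\rho$ supported in $B_R$ with the following property. Let $Y_1,\dots,Y_m$ be smooth fields with $\|Y_i-\hat X_i\|_{C^n(B_R)}\le1/n$. Suppose that
\[
[Y_i,V]=\sum_j\nu_{ij}Y_j+W_i\qquad\text{in $B_R$,}
\]
where $V,\divv V,W_i\in L^1(B_R)$ and $\nu$ is a finite measure. Then
\[
\int|V\rho|\,dw\le\eta\sum_{j=1}^n2^{-j}\mathcal N_{\lambda_j}(V,\nu)+n\Big(\big|\nu-\mathsf A|\nu|\big|(B_R)+\int_{B_R}\big(|W|+|\divv V|\big)\,dw\Big).
\]
\end{proposition}

\begin{proof}
Select a basis of $\g_1$ among the $\hat X_i$, and define $A$ on it by $A\hat X_i=\sum_j\mathsf A_{ij}\hat X_j$. Let $\rho$ and $L$ be given by Proposition \ref{prop:model} with $\eta/16$ in place of $\eta$, and put $\lambda_j=L^{j-2}$.

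Suppose that the statement fails for all large $n$. We obtain $Y^n,V^n,\nu^n,W^n$ on $B_{\lambda_n}$, normalized by $\int|V^n\rho|=1$, for which the right-hand side is less than $1$. Then $Y^n\to\hat X$ in $C^\infty_\loc$, and $V^n$ and $\nu^n$ are bounded in mass on every ball. Moreover, $\nu^n-\mathsf A|\nu^n|$, $W^n$ and $\divv V^n$ tend to $0$ in mass.

We claim that $(V^n)$ is precompact in $L^1_\loc$ (cf.\ \cite{DV}). Let $v^n$ be a Euclidean component of $V^n$. By the equation, the $Y_i^nv^n$ are locally bounded sequences of measures. Fix a ball $B'$ and a smooth probability density $\vartheta$ supported in the interior of $H$. For $0<r<1$ set
\[
v^n_r(w)=\int_Hv^n\big(E^{Y^n}_{rh}(w)\big)\vartheta(h)\,dh.
\]
Integration along the flows gives $\|v^n_r-v^n\|_{L^1(B')}\le Cr$ for large $n$. For fixed $r$, the maps $h\mapsto E^{Y^n}_{rh}(w)$ converge smoothly, also in $w$, to the embeddings $h\mapsto w\cdot\delta_rE^{\hat X}_h(0)$. So $v^n_r$ is obtained by integrating $v^n$ against a kernel that is bounded in $C^1$ and has bounded support, uniformly for large $n$. Hence $(v^n_r)_n$ is bounded in $C^1(B')$, and the claim follows.

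Along a subsequence, $V^n\to V$ in $L^1_\loc$ and $|\nu^n|\rightharpoonup f$, so that $\nu^n\rightharpoonup\mathsf Af$. Thus $V$ is a divergence-free solution of \eqref{eq:frozen}, and
\[
1=\int|V\rho|\,dw\le\frac\eta2\sum_{j=1}^32^{-j}\|V\|_{\lambda_j}\le\frac12,
\]
a contradiction.
\end{proof}

\section{Distributional solutions are renormalized}\label{sec:ren}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_m$ be smooth bracket-generating vector fields on $\Om$. Let $\bb$ be a $BV$ contact field with $\divv\bb\in L^1_\loc(I\times\Om)$, and let $\beta\in C^1(\rr)$. Assume one of the following:
\begin{itemize}
\item[(a)] $u\in L^\infty_\loc(I\times\Om)$;
\item[(b)] for some $s\in[1,\infty)$, $u\in L^\infty_\loc(I;L^s_\loc)$ and $\bb,\mu,\divv\bb\in L^1_\loc(I;L^{s'}_\loc)$, and $\beta'$ is bounded.
\end{itemize}
If $\TT u=g\in L^1_\loc(I\times\Om)$, then $\TT\beta(u)=\beta'(u)g$.
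\end{theorem}

The transport equation in \eqref{eq:intro} is the case $g=-cu$. Initial data are included in the usual way (see \cite[Section 4.1]{ASVV}): take $I=(-\infty,\bar\tau)$ and set $\bb=0$, $c=0$, $u=u_0$ for $\tau<0$. Case (b) extends the $L^s$--$L^{s'}$ statement of \cite[Theorem 4.6]{ASVV} to all sub-Riemannian manifolds. The theorem is local, so in case (a) we assume from now on that $u$ and $\beta'$ are bounded.

\subsection{Regularization}
Let $Q$, $F$, $p_0$ and $U$ be as in Section \ref{sec:quot}. For a mollifier $\rho$, small $\eps$ and $p\in U$, set
\[
u_\eps(\tau,p)=\int u(\tau,\Phi_p^\eps(w))\rho(w)\,dw,
\]
and define $g_\eps$ in the same way. For fixed $\eps$ this is integration against a smooth kernel. Testing the equation with that kernel and changing variables, we get
\[
\partial_\tau u_\eps=g_\eps+\int u\circ\Phi_p^\eps\,\divv\big(\rho\,(\Phi_p^\eps)^*\bb\big)\,dw.
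\]
Differentiating in $p$, we get $\bb u_\eps=-\int u\circ\Phi_p^\eps\,\divv(\rho S^{p,\eps})\,dw$. Thus $u_\eps\in W^{1,1}_\loc$ is smooth in $p$, and
\begin{equation}\label{eq:comm}
\TT u_\eps=g_\eps+\CC_\eps,\qquad\CC_\eps(\tau,p)=\int u(\tau,\Phi_p^\eps(w))\divv(\rho V^{p,\eps})(w)\,dw.
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\varphi\ge0$ be continuous and compactly supported in $I\times U$.
\begin{itemize}
\item[(i)] If $\rho$ is supported in $B$, then
\[
\limsup_{\eps\searrow0}\int_{I\times F}\varphi|\CC_\eps|\le C\int\varphi\,d|\mu^s|.
\]
\item[(ii)] Assume (a). For every $\mathsf A\in\rr^{m\times m}$ and $\eta>0$ there are a mollifier $\rho$, a neighborhood $U'\subseteq U$ of $p_0$ and a constant $C'$ such that, if $\varphi$ is supported in $I\times U'$,
\[
\limsup_{\eps\searrow0}\int_{I\times F}\varphi|\CC_\eps|\le C_0\|u\|_\infty\,\eta\int\varphi\,d|\mu|+C'\int\varphi\,d\Big(\big|\mu-\mathsf A|\mu|\big|+G\LL^{1+N}\Big).
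\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1. Proof of (i).} Since $\int\divv(\rho V^{p,\eps})\,dw=0$, we may replace $u\circ\Phi_p^\eps$ by $u\circ\Phi_p^\eps-u(p)$ in \eqref{eq:comm}. By \eqref{eq:Vdiv},
\[
|\CC_\eps|\le C\int_B|u\circ\Phi_p^\eps-u(p)|\,\big(|V^{p,\eps}|+G\circ\Phi_p^\eps+G(p)\big)\,dw.
\]
To the term containing $V^{p,\eps}$ apply \eqref{eq:quot} with $\omega(p,q)=\varphi(\tau,p)|u(\tau,q)-u(\tau,p)|$, and split $|\mu|$ into its two parts. The singular part occurs only in case (a). By \eqref{eq:cont}, it contributes at most $C\|u\|_\infty\int\varphi\,d|\mu^s|$ in the limit.

All the other terms are bounded by averages, over $w$ or over $(h,t)$, of integrals
\[
\iint\varphi\,|u\circ\Gamma-u|\,G\circ\Gamma'\,dp\,d\tau,
\]
where $\Gamma$ and $\Gamma'$ tend to the identity in $C^1$, uniformly in the parameters. These integrals tend to $0$. In case (b) this follows from H\"older's inequality, \eqref{eq:cont} and dominated convergence in $\tau$. In case (a), $u\circ\Gamma-u$ is bounded and tends to $0$ in measure, while $G\circ\Gamma'\to G$ in $L^1_\loc$.

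\smallskip\noindent
{\bf Step 2. Proof of (ii).} Apply Proposition \ref{prop:stable} on the group of Lemma \ref{lem:tangent}. By that lemma and \eqref{eq:Veq}, its hypotheses hold with $Y_i=X_i^{p,\eps}$, $V=V^{p,\eps}$, $\nu=\nu^{p,\eps}$ and $|W|\le C|\bb(p)|$. This is so for small $\eps$ and $p\in F\cap U'$, where $U'$ is a suitable neighborhood of $p_0$. Since $|\CC_\eps|\le\|u\|_\infty\int(|V\rho|+\rho|\divv V|)\,dw$, using \eqref{eq:Vdiv} we get
\begin{align*}
|\CC_\eps|\le{}&\|u\|_\infty\,\eta\sum_{j=1}^n2^{-j}\mathcal N_{\lambda_j}(V^{p,\eps},\nu^{p,\eps})\\
&+C\Big((\Phi_p^\eps)^*\big(\big|\mu_\tau-\mathsf A|\mu_\tau|\big|+G\LL^N\big)(B_R)+|\bb(p)|+\eps\|V^{p,\eps}\|_R\Big).
\end{align*}
Multiply by $\varphi$, integrate over $I\times F$, and use \eqref{eq:average} and \eqref{eq:allscales}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $Q$ and write $F=F_Q$, so that $\one_F=\one_{\Sigma_Q}$ a.e. On $I\times\{\Lambda_Q>0\}$ consider the distribution
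\[
\sigma=\TT\big(\one_F\beta(u)\big)-\one_F\beta'(u)g.
\]
It is supported in $I\times F$. Let $p_0\in F\cap\{\Lambda_Q>0\}$, and regularize near $p_0$ with any mollifier. By Lemma \ref{lem:strata}, $\divv(\one_F\bb)=\one_F\divv\bb$. The chain rule for $u_\eps$ and \eqref{eq:comm} therefore give
\[
\TT\big(\one_F\beta(u_\eps)\big)=\one_F\beta'(u_\eps)(g_\eps+\CC_\eps).
\]
By \eqref{eq:cont}, $u_\eps\to u$ and $g_\eps\to g$ in $L^1_\loc$. As in Step 1 above, also $|u_\eps-u|G\to0$ in $L^1_\loc$. Hence, near $I\times\{p_0\}$,
\[
\sigma=\lim_{\eps\searrow0}\one_F\beta'(u_\eps)\CC_\eps\qquad\text{in the sense of distributions, for every choice of $\rho$.}
\]
Lemma \ref{lem:comm}(i) shows that $\sigma$ is a Radon measure and that $\sigma\ll|\mu^s|$. In case (b) this already gives $\sigma=0$.

In case (a) we use the Besicovitch differentiation theorem for Euclidean balls $\mathcal B_r\subset\rr^{1+N}$ centered at $(\tau_0,p_0)$. For $|\mu^s|$-a.e.\ $(\tau_0,p_0)$ there is a matrix $\mathsf A$ such that, as $r\to0$,
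\[
\frac{\big|\mu-\mathsf A|\mu|\big|(\mathcal B_r)+\int_{\mathcal B_r}G}{|\mu|(\mathcal B_r)}\to0,\qquad\frac{|\sigma|(\mathcal B_r)}{|\mu|(\mathcal B_r)}\to\frac{d|\sigma|}{d|\mu|}(\tau_0,p_0).
\]
If $p_0\notin F$, the last density is $0$. If $p_0\in F$, Lemma \ref{lem:comm}(ii) with this $\mathsf A$ bounds it by $C_0\|\beta'\|_\infty\|u\|_\infty\eta$. Here $C_0$ may depend on $p_0$ but not on $\eta$, so the density is again $0$. Thus $\sigma=0$.

Lemma \ref{lem:strata}, applied to $v=\one_{\Sigma_Q}\beta(u)$, now gives
\[
\TT\big(\one_{\Sigma_Q\setminus\Sigma_{Q+1}}\beta(u)\big)=\one_{\Sigma_Q\setminus\Sigma_{Q+1}}\beta'(u)g\qquad\text{in all of $I\times\Om$.}
\]
The sets $\Sigma_Q\setminus\Sigma_{Q+1}$ form a locally finite partition of $\Om$. Summing over $Q$ concludes the proof.\qed

\section{Consequences of the renormalization property}\label{sec:cons}

\subsection{Uniqueness}
Let $\bar\tau<\infty$. We say that $\bb$ is \emph{nearly incompressible} if the continuity equation on $(0,\bar\tau)\times\Om$ has a solution $\zeta$ with $C^{-1}\le\zeta\le C$.

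\begin{theorem}\label{thm:unique}
Suppose that $\bb$, extended by $0$ for $\tau<0$, is a $BV$ contact field on $(-\infty,\bar\tau)\times\Om$ with $\divv\bb\in L^1_\loc$. Assume that there is a smooth proper function $\Upsilon:\Om\to[0,\infty)$ such that
\[
|\bb\Upsilon|\le f_1(\tau,p)+f_2(\tau),\qquad 0\le f_1\in L^1((0,\bar\tau)\times\Om),\quad 0\le f_2\in L^1(0,\bar\tau).
\]
\begin{itemize}
\item[(i)] If $c,\divv\bb\in L^1(0,\bar\tau;L^\infty)$, bounded solutions of the transport equation are determined by their initial data.
\item[(ii)] If $\bb$ is nearly incompressible, the same holds for the continuity equation.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u$ be a bounded solution with zero initial datum, extended by $0$ for $\tau<0$. In case (i) put $z=u^2$. By Theorem \ref{thm:main}, $\partial_\tau z+\divv(\bb z)=(\divv\bb-2c)z$.

In case (ii) we argue as in the Euclidean setting (cf.\ \cite{ABD}). Extend $\zeta$ to $\tau<0$ by its weak$^*$ trace at $\tau=0$, and put $z=u^2/\zeta$. By polarization, Theorem \ref{thm:main} gives the Leibniz rule for $\TT$ on bounded functions whose image under $\TT$ is in $L^1_\loc$. Since $\TT u=-u\divv\bb$ and $\TT\zeta=-\zeta\divv\bb$, we obtain $\partial_\tau z+\divv(\bb z)=0$.

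In both cases, test with $\varphi_R=\chi(\Upsilon+\int_0^\tau f_2-R)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Then $\partial_\tau\varphi_R+\bb\varphi_R\le Cf_1\one_{\{\Upsilon\ge R-\|f_2\|_1\}}$. Gronwall's lemma yields
\[
\int z\varphi_R\,dp\le C\|z\|_\infty\iint_{\{\Upsilon\ge R-\|f_2\|_1\}}f_1\,dp\,d\tau\qquad\text{for a.e.\ time.}
\]
Letting $R\to\infty$, we get $z=0$.
\end{proof}

\subsection{Absolute continuity of the divergence}
Let $\GG$ be a Carnot group and let $X_1,\dots,X_m$ be a basis of $\g_1$. We identify a matrix $A$ with the map $X_i\mapsto\sum_jA_{ij}X_j$. We say that $\GG$ has \emph{no Euclidean factor} if $\g_1$ contains no nonzero central element.

\begin{theorem}\label{thm:div}
Let $\bb\in L^1_\loc$ be a time-independent field on an open subset of $\GG$ that satisfies \eqref{eq:introcontact}. Then $d\mu/d|\mu|$ is degenerate $|\mu^s|$-a.e. If $\GG$ has no Euclidean factor, then $\divv\bb\in L^1_\loc$.
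\end{theorem}

We use two classical facts. Let $\Delta=\sum X_i^2$. For a left-invariant operator $P$, let $\tilde P$ be the right-invariant operator such that $(Pf)*g=f*\tilde Pg$. First, for $2d\ge Q$ the operator $\tilde\Delta^d$ has a fundamental solution $K=K_0+\pi\log\|\cdot\|$. Here $K_0$ is a distribution smooth away from $0$, $\pi$ is a polynomial, both are homogeneous of degree $2d-Q$, and $\|\cdot\|$ is a smooth homogeneous norm \cite{Ge}. Second, convolution with a distribution that is homogeneous of degree $-Q$ and smooth away from $0$ is of weak type $(1,1)$. See \cite[Section 3.2]{FR} and \cite[Chapter 6]{FS}.

\begin{proof}
Fix a nonzero matrix $A$ that is not degenerate, and put $f=|\mu|$ and $\theta=\mu-Af$. By Lemma \ref{lem:algebra}(ii), for large $d$ we have $\Delta^df=\sum P_{ij}\theta_{ij}$, with $P_{ij}$ homogeneous of degree $2d$. Since $K\circ\delta_\lambda-\lambda^{2d-Q}K$ is a polynomial of degree less than $2d$, each $\tilde P_{ij}K$ is homogeneous of degree $-Q$. Let $\chi\in C_c^\infty(B)$ be equal to $1$ near $0$. Then $\tilde\Delta^d(\chi K)$ is the Dirac mass at $0$ minus a function $\omega\in C_c^\infty(B)$ with integral $1$. Also, $\tilde P_{ij}(\chi K)$ differs from $\tilde P_{ij}K$ by a bounded function.

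Suppose that the closure of $B(p,3)$ lies in the domain. On $B(p,1)$ we have
\[
f-f*\omega=\sum\theta_{ij}*\tilde P_{ij}(\chi K).
\]
Mollify $f$ and $\theta$ on the left, which preserves this identity, and apply the weak type estimate. The mollifications of $f$ converge to $f^a$ locally in measure. With $\kappa=f^a\LL^N+|\theta|$, we obtain
\[
\big|\{|f*\omega|>t\}\cap B(p,1)\big|\le C\min\Big\{1,\frac{\kappa(B(p,3))}t\Big\}\le C\Big(\frac{\kappa(B(p,3))}t\Big)^{1/2}.
\]
Moreover, $|f*\omega|\le Cf(B(p,3))$ on $B(p,1)$. Integrate in $t$ and rescale, writing $\omega_\eps=\eps^{-Q}\omega\circ\delta_{1/\eps}$. For every $\eta>0$ we get
\[
\int_{B(p,\eps)}|f*\omega_\eps|\le C\sqrt{f(B(p,3\eps))\,\kappa(B(p,3\eps))}\le\eta f(B(p,3\eps))+C\eta^{-1}\kappa(B(p,3\eps)).
\]
Multiply by $\eps^{-Q}\varphi(p)$, where $0\le\varphi\in C_c$, integrate in $p$ and let $\eps\to0$. This gives $|B|f\le|B_3|(\eta f+C\eta^{-1}\kappa)$, and for small $\eta$ we conclude that $f\le C_A\kappa$. Taking singular parts,
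\[
\Big|\frac{d\mu}{d|\mu|}-A\Big|\ge\frac1{C_A}\qquad\text{$|\mu^s|$-a.e.}
\]
Countably many of the balls $\{|\cdot-A|<1/C_A\}$ cover the set of nonzero matrices that are not degenerate. This proves the first claim.

Choose a basis $Z_k=X_{J_k}$ of $\g$ and write $\bb=\sum b_kZ_k$. Then $\divv\bb=\sum Z_kb_k$ is the trace of $Z\mapsto[Z,\bb]$ on $\g$, because $\ad$ is nilpotent. By \eqref{eq:higher}, $\divv\bb=\mathfrak t(\mu)$ for a linear form $\mathfrak t$ on matrices. The induction behind \eqref{eq:higher} applies equally to any derivation of $\g$ that preserves $\g_1$. So $\mathfrak t(A)$ is the trace of such a derivation whenever it extends $A$.

A degenerate $A$ extends to the map $Y\mapsto\xi(Y)e_1$, which is a derivation because $[Y,e_1]=\xi(Y)e_2$. Its trace is $\xi(e_1)$, and this vanishes unless $e_1$ is central. If $\GG$ has no Euclidean factor, we therefore have $\mathfrak t(\mu^s)=0$.
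\end{proof}

Applying this at a.e.\ time, we see that in groups with no Euclidean factor the hypothesis $\divv\bb\in L^1_\loc$ can be deleted from Theorems \ref{thm:main} and \ref{thm:unique}. We spell out the case considered in \cite{ASVV}. Below, $d$ is the Carnot--Carath\'eodory distance and $|\bb|$ is a left-invariant Riemannian norm.

\begin{corollary}\label{cor:heis}
Let $\bb$ be generated through \eqref{eq:psi} by a function $\psi$ on $(0,\bar\tau)\times\hh^n$. Assume that $\psi,\nabla^\hhh\psi\in L^1(0,\bar\tau;L^1_\loc)$. Assume also that the second horizontal derivatives of $\psi(\tau,\cdot)$ are Radon measures, whose mass on each compact set is integrable in $\tau$. Then $\divv\bb\in L^1(0,\bar\tau;L^1_\loc)$, and $\bb$ has the renormalization property. If moreover
\[
\frac{|\bb|}{1+d(p,0)}\in L^1(0,\bar\tau;L^1(\hh^n))+L^1(0,\bar\tau;L^\infty(\hh^n)),
\]
then statements (i) and (ii) of Theorem \ref{thm:unique} hold.
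\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:div}, \ref{thm:main} and \ref{thm:unique}, with $\Upsilon=\log(1+(|x|^2+|y|^2)^2+t^2)$.
\end{proof}

In case (i), a bounded solution exists for every bounded datum by \cite[Proposition II.1]{DL}, so the Cauchy problem is well posed.

\section{A counterexample and connection with existing results}\label{sec:counter}

It is observed in \cite{ASVV} that the cancellations in the commutator seem to be missing for horizontal velocity fields. Magnani and Trevisan \cite{MT} found a horizontal field in $\hh^1$, Lipschitz for $d$, with two integral curves from one point. This does not by itself affect the transport equation, which ignores null sets of trajectories. We show that uniqueness fails for that equation too, and at much higher regularity. Let $C^{1,\alpha}_\hhh$ be the space of functions $f$ such that $f$ and $\nabla^\hhh f$ are bounded and $\alpha$-H\"older continuous for $d$.

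\begin{theorem}\label{thm:counter}
For every $n\ge1$ there are $\bar\tau>0$ and a horizontal, divergence-free field $\bb$ on $(0,\bar\tau)\times\hh^n$, supported in a fixed compact subset of $\hh^n$, with the following properties. Its components along $X_j,Y_j$ belong to $L^\infty(0,\bar\tau;C^{1,\alpha}_\hhh)$ for every $\alpha<1$. The equation $\TT u=0$ has two distinct bounded, compactly supported solutions with the same initial datum, and one of them is not renormalized.
\end{theorem}

Since $T=[X_1,Y_1]$, we have $W^{2,1}_{\hhh,\loc}\subseteq W^{1,1}_\loc$. So the theorem would be false with two horizontal derivatives, by \cite{DL}.

\begin{proof}
{\bf Step 1. The vector field.} For smooth $\phi$, the horizontal field
\[
\mathcal P\phi=(2T\phi-X_1Y_1\phi)X_1+(X_1^2\phi)Y_1
\]
is divergence-free, because $[X_1^2,Y_1]=2X_1T$. Let $K=[0,1]^{2n+1}$ and $K'=(-1,2)^{2n+1}$, and let $\zeta\in C_c^\infty$ be equal to $1$ on $K'$. For $\phi_*=\zeta x_1^2/2$ we have $\mathcal P\phi_*=Y_1$ on $K'$.

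Let $k_0$ be large. For $k\ge k_0$ put $\eta=k^{-2}$, $r=2^{-k}$ and $h=r^2$. Denote by $\langle s\rangle$ the representative of $s$ modulo $1$ in $[-\frac12,\frac12)$. Choose a smooth $1$-periodic function $g$ with $g'(s)=\langle s\rangle$ whenever $|\langle s\rangle|\le\frac12-\eta$. Choose $\chi\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on $[-\frac12+\eta,\frac12-\eta]^n$. We can arrange that the derivatives of order $j\ge0$ of $g$ and $\chi$ are bounded by $C_j\eta^{-j}$. Set
\[
\phi_k=\eta h^2\,\zeta\sum_{a\in r\mathbb Z^n}\chi\Big(\frac{x-a}r\Big)g(s_a),\qquad s_a=\frac{t-a\cdot y}{\eta h}.
\]
We have $X_js_a=0$ and $Y_js_a=(x_j-a_j)/(\eta h)$. Where $\zeta=1$ and $\chi((x-a)/r)=1$ locally, this gives
\begin{equation}\label{eq:kick}
\mathcal P\phi_k=h\,g'(s_a)X_1.
\end{equation}
The terms of the sum have disjoint supports, on which $|x-a|\le Cr$. Each horizontal derivative therefore costs at most a factor $C/(r\eta^2)$, so the horizontal derivatives of order $j$ of $\phi_k$ are $O(r^{4-j}\eta^{-2j})$. By interpolation, the components of $\eta^{-1}\mathcal P\phi_k$ have $C^{1,\alpha}_\hhh$ norm at most $Ck^{18}2^{-(1-\alpha)k}$. For each $\alpha<1$ this is bounded in $k$.

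Put $\tau_k=3\sum_{k_0\le j<k}j^{-2}$ and $\bar\tau=\lim\tau_k$. Split $[\tau_k,\tau_{k+1})$ into three intervals of length $\eta$. On them define $\bb^0$ to be, in order,
\[
-\eta^{-1}\mathcal P\phi_k,\qquad-3\,\mathcal P\phi_*,\qquad(4\eta)^{-1}\mathcal P\phi_k.
\]
This field has the regularity in the statement, and it is bounded independently of $k_0$. For $\tau<\bar\tau$ it has a volume-preserving flow, smooth in space. If $k_0$ is large, trajectories starting in $K$ remain in $K'$.

\smallskip\noindent
{\bf Step 2. Transfer to higher frequencies.} Consider such a trajectory at time $\tau_k$. Let $a\in r\mathbb Z^n$ be a nearest point to $x$, and put $s=s_a$ and $q=x_1/h$. Call the position \emph{good} if $|x-a|_\infty<(\frac12-2\eta)r$ and both $s$ and $4s-3q$ are at distance more than $\eta$ from $\frac12+\mathbb Z$. By Fubini's theorem, the other positions form a subset of $K'$ of measure at most $C\eta$.

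Start from a good position. Since $h\le\eta r$, formula \eqref{eq:kick} applies on the first and third intervals. On the first, $s$ is constant and $q$ becomes $q'=q-\langle s\rangle$. On the second, $x$ is constant, and $s$ becomes
\[
s'=s-3(q'-a_1/h)\equiv4s-3q\pmod1,
\]
because $a_1/h\in\mathbb Z$. On the third, $q'$ becomes $q''=q'+\langle s'\rangle/4$. Hence $4q''\equiv q\pmod1$. In terms of $\theta_k=\cos(2\pi4^kx_1)$, the value of $\theta_{k+1}$ at time $\tau_{k+1}$ equals the value of $\theta_k$ at time $\tau_k$.

Let $u^0$ be the function transported by the flow, starting from $\theta_{k_0}\one_K$. Then $\|u^0(\tau)\|_2^2=\frac12$ for $\tau<\bar\tau$. Since the flow preserves volume, for large $k_0$ we have
\begin{equation}\label{eq:osc}
\int u^0(\tau_k)\,\theta_k\,dp\ge\frac12-C\sum_{j\ge k_0}j^{-2}\ge\frac14\qquad\text{for all $k\ge k_0$.}
\end{equation}

\smallskip\noindent
{\bf Step 3. Conclusion.} As $\bb^0$ is bounded, the equation shows that $u^0(\tau)$ converges weakly in $L^2$ to some $u_*$ as $\tau\nearrow\bar\tau$. By \eqref{eq:osc} and the Riemann--Lebesgue lemma, the convergence is not strong. Hence $\|u_*\|_2^2<\frac12$.

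Set $\bb(\tau)=-\bb^0(\bar\tau-\tau)$ and $u(\tau)=u^0(\bar\tau-\tau)$. Then $u$ solves $\TT u=0$ with initial datum $u_*$, and $\|u(\tau)\|_2>\|u_*\|_2$ for $\tau>0$. So $u$ is not renormalized. On the other hand, transport $u_*$ by the spatially smooth fields $\bb\one_{\{\tau>1/j\}}$ and take a weak$^*$ limit along a subsequence. This gives a second bounded, compactly supported solution with the same datum, whose $L^2$ norm is at most $\|u_*\|_2$.
\end{proof}

\end{document}
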